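\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\e{\epsilon}
\def\s{\sigma}
\def\t{\tau}
\def\th{\theta}
\def\l{\lambda}
\def\i{^{-1}}
\def\ZZ{\mathbb Z}
\def\NN{\mathbb N}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\FF{\mathbb F}
\def\JJ{\mathbb J}
\def\KK{\mathbb K}
\def\MM{\mathbb M}
\def\PP{\mathbb P}
\def\kk{\Bbbk}
\def\cb{\mathcal B}
\def\cc{\mathcal C}
\def\ch{\mathcal H}
\def\cp{\mathcal P}
\def\fc{\mathfrak c}
\def\fH{\mathfrak H}
\def\bs{\mathbf s}
\def\tW{\tilde W}
\def\tS{\tilde S}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Ad}{Ad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
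\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[A single affine Deligne-Lusztig variety]{On the cohomology of a single affine Deligne-Lusztig variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b$ be an element of the loop group of an adjoint simple group over a finite field. By work of He, the simple modules of the $\s$-centralizer of $b$ that occur in the cohomology of the affine Deligne-Lusztig varieties $X_w(b)$ already occur for $w$ in a certain finite set. We prove that one element is enough: all of them occur for $w=w_0 t^\mu$, where $\mu$ is any sufficiently regular dominant coweight with the same Kottwitz invariant as $b$. They also all occur for the variety $X_\mu(b)$ in the affine Grassmannian.

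The proof rests on a sharp bound for the degree of each individual class polynomial of the affine Hecke algebra.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{} Let $G$ be an absolutely simple group of adjoint type over $\FF_q$, not necessarily split. Let $W$ be its Weyl group and $w_0$ the longest element of $W$. Deligne and Lusztig \cite{DL} attached to each $w \in W$ a variety on which $G(\FF_q)$ acts. The simple modules found in the cohomology of these varieties, as $w$ runs through $W$, are the unipotent representations of $G(\FF_q)$.

\subsection{} Put $\kk=\bar \FF_q$ and $L=\kk((\e))$, and let $\s$ be the Frobenius automorphism of $G(L)$ over $\FF_q((\e))$. Let $I$ be the standard Iwahori subgroup and $\tW$ the extended affine Weyl group. For $w \in \tW$ and $b \in G(L)$, the affine Deligne-Lusztig variety
$$X_w(b)=\{g I \in G(L)/I;\ g\i b \s(g) \in I \dot w I\}$$
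is locally of finite type. It carries an action of $\JJ=\{g \in G(L);\ g\i b \s(g)=b\}$, the group of points of a reductive group over $\FF_q((\e))$.

We take cohomology with coefficients in $\bar{\mathbb Q}_l \cong \CC$. A simple smooth $\JJ$-module {\it occurs} in a module if it is a subquotient of it. It is {\it unipotent} \cite{L95} if its restriction to some parahoric subgroup contains a unipotent representation of the finite reductive quotient.

\subsection{} The main theorem of He's paper \cite{He09} concerns $PGL_n$ and the identity component of the loop group of $PSp_{2n}$. It says that a simple module occurring in some $H^*_c(X_w(b))$ also occurs for a minimal length element in one of finitely many conjugacy classes of $\tW$ attached to $b$. Using his work with Nie \cite{HN14}, He extended this reduction to quasi-split tamely ramified groups in \cite[Section 5]{He14}.

The reduction proceeds by long exact sequences, in which modules may cancel. So it gives an upper bound for the set of simple modules occurring for a given $w$, but no lower bound. For long elements $w$, the group $GL_2$ was treated by Ivanov \cite{Iv}, and the cohomology in top degree is described by the results on irreducible components in \cite{ZZ}, \cite{Ni}, \cite{HZZ} and \cite{Sa}. The top degree contains only modules with Iwahori-fixed vectors. Zhu's categorical local Langlands correspondence \cite{Zh} relates these cohomology groups to coherent sheaves, and Yang and Zhu \cite{YZ} use it to study their generic part. We know of no earlier result for general $G$ that produces all the simple modules from one $w$.

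\subsection{} We show that the finite set can be replaced by a single explicit element. Let $\kappa$ denote the Kottwitz map.

\begin{thm*}
For each $b \in G(L)$ there is an integer $N_b>0$ with the following property. Let $\mu$ be a coweight with $\kappa(\mu)=\kappa(b)$ and $\a(\mu) \ge N_b$ for all simple roots $\a$. Then every simple $\JJ$-module that occurs in $H^*_c(X_w(b))$ for some $w \in \tW$ occurs in $H^*_c(X_{w_0 t^\mu}(b))$. These modules are exactly the unipotent ones.
\end{thm*}

This is Theorem \ref{main}. We add three complements.

(1) All unipotent modules occur in the cohomology of the variety $X_\mu(b)$ in the affine Grassmannian. This includes the supercuspidal ones coming from non-special parahoric subgroups. See Corollary \ref{grass}.

(2) For $PGL_n$, any $w$ with $X_w(b) \neq \emptyset$ gives all the unipotent modules. See Proposition \ref{iwahori}.

(3) In general no single member of He's finite set suffices. See \ref{sharp}.

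The paper \cite{He09} also treats ordinary conjugation and conjugation twisted by loop rotation. Our results concern the Frobenius case only.

\subsection{} To a simple module we attach a trace on the affine Hecke algebra, given by weight polynomials of the varieties $X_w(b)$. We must show that it does not vanish on $T_{w_0 t^\mu}$. We expand this value in the class polynomials $f_{w, C}$ and prove that all terms of highest degree have the same sign.

For this we need the degree of each $f_{w, C}$. Let $m(C)$ be the minimal length of the image of the class $C$ in the finite Weyl group. We prove
$$\deg f_{w, C} \le \ell(w_0)-m(C)$$
for all $w$ and $C$, in the finer form of Theorem \ref{upper}. We also prove that equality holds for $w=w_0 t^\mu$ and all the classes that matter (Proposition \ref{lower}).

The bound is modelled on the virtual dimension of \cite{GHKR} and \cite[Section 10]{He14}, whose correction term depends on $b$ rather than on $C$. Class polynomials have been computed by He, Nie and Yu \cite{HNY} when $w$ has finite Coxeter part, and by Schremmer \cite{Sc} when the translation part of $w$ is very regular compared with its distance from the Newton point of $C$. Here $C$ is fixed and $\mu$ is large, which is the opposite range.

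\subsection{} Section 1 compares lengths in $\tW$ and in $W$. Section 2 contains the results on class polynomials. In section 3 we construct the trace and compute it on compactified Deligne-Lusztig varieties. The main theorem and its complements are proved in section 4.

\section{Minimal length elements and Weyl chambers}

\subsection{} Let $R$ be the root system of $G$, with positive roots given by a rational Borel subgroup. Let $S$ be the set of simple reflections and put $N=\ell(w_0)$. Let $Q^\vee \subset P^\vee$ be the coroot and coweight lattices and $V=P^\vee \otimes \RR$. The group $\tW=P^\vee \rtimes W$ acts on $V$, with $t^\l$ the translation by $\l$. Put $W_a=Q^\vee \rtimes W$.

A {\it hyperplane} always means a set $\{\a=c\}$ with $\a \in R$, $c \in \ZZ$, and $s_H$ is the reflection in $H$. A point is {\it regular} if it lies on no hyperplane. The group $I$ corresponds to the alcove $A=\{0<\a<1 \text{ for all } \a>0\}$, and $\tS$ is the set of reflections in the walls of $A$. A {\it chamber} is an open Weyl chamber. {\it Generic} means outside a set of measure zero.

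The Frobenius acts on $V$ by a linear map $\d$ preserving $A$. We work in the coset $\tW \d$ and write $X_{w \d}(b)$ for $X_w(b)$ from now on. A {\it class} is an orbit of $\tW$ acting on $\tW \d$ by conjugation, and $\ell(C)$ is the minimal length in the class $C$.

For $w \in \tW \d$, let $\bar w \in W \d$ be its linear part. Define $\nu_w \in V$ by $w^n=t^{n \nu_w}$ for sufficiently divisible $n$. Then $V_w=\{p;\ w p=p+\nu_w\}$ is an affine space under the fixed space $V^{\bar w}$. Let $f(w)$ be the pair formed by the $W$-orbit of $\nu_w$ and the image $\kappa(w)$ of $w$ in $P^\vee/(Q^\vee+(1-\d) P^\vee)$. Kottwitz's invariant $f(b)$ of $b \in G(L)$ is a pair of the same kind.

An element $x$ is {\it straight} if $\ell(x^n)=n \ell(x)$ for all $n \ge 1$. A {\it straight pair} $(K, x)$ consists of $K \subset \tS$ with $W_K$ finite and a straight $x \in \tW \d$ that is minimal in $W_K x$ and satisfies $x K x\i=K$.

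\subsection{} For $y \in W \d$ and a chamber $\fc$, put
$$\Inv_\fc(y)=\{\a \in R;\ \a>0 \text{ and } y \a<0 \text{ on } \fc\}, \qquad \ell_\fc(y)=\sharp \Inv_\fc(y).$$
We omit $\fc$ when it is the dominant chamber. If $\a \in \Inv_\fc(y)$, then $\ell_\fc(y s_\a)<\ell_\fc(y)$. For a $y$-stable subset $\Sigma=-\Sigma$ of $R$, put $\ell^\Sigma_\fc(y)=\sharp(\Inv_\fc(y) \cap \Sigma)$. This is the number of hyperplanes $\ker \a$, $\a \in \Sigma$, that separate $\fc$ from $y \fc$.

Let $m(y)=\min_\fc \ell_\fc(y)$, the minimal length in the $W$-conjugacy class of $y$. A chamber attaining this minimum is called {\it minimal for $y$}. For a class $C$ and $w \in C$, put
$$m(C)=m(\bar w), \qquad \ex(C)=m(C)-\ell(C).$$

\subsection{}\label{words} Let $(K, x)$ be a straight pair, for example $(S, \d)$. A word $(s_1, \dots, s_n)$ in $K$ represents $s_1 \cdots s_n x$. It is {\it minimal} if it is reduced and represents an element of minimal length in its $W_K$-conjugacy class. A {\it move} is a braid move, the rotation $(s_1, \dots, s_n) \mapsto (s_2, \dots, s_n, x s_1 x\i)$, or the inverse rotation.

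By \cite{GP}, \cite{GKP} and \cite{He07}, each element of $W_K x$ can be brought to minimal length in its $W_K$-conjugacy class by conjugations by elements of $K$ that never increase the length. Together with Tits' solution of the word problem, this gives:

(a) A word is minimal if and only if no sequence of moves produces two equal adjacent letters.

\begin{lem}\label{letter}
Let $J \subset S$ be $\d$-stable and $s \in S-J$. Let $y \in W_J \d$ with $\ell(y)=m(y)$. Then $m(s y)=m(y s)=\ell(y)+1$. If $R$ has rank at least $2$, then $s y$ and $y s$ differ from $-1$.
\end{lem}

Proof. Since $s y$ and $y s$ are conjugate, we consider $s y$. Let $\bs$ be a reduced word for $y$. We claim that any word obtained from $(s, \bs)$ by moves has exactly one letter $s'$ outside $J$, and that deleting it leaves a word obtained from $\bs$ by moves. This property is preserved by rotations, by braid moves not involving $s'$, and by commutations. Any other braid move would need a string $(r, s', r)$. This gives $(r, r)$ after the deletion, which \ref{words} (a) excludes. The claim follows. Such a word has no equal adjacent letters, so $(s, \bs)$ is minimal.

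The element $y$ sends the highest root to a positive root. In rank at least $2$, the element $-s$ does not. \qed

\subsection{} He and Nie \cite{HN12}, \cite{HN14} find minimal length elements by following the gradient flow of $|w p-p|^2$; see also \cite{Ma}. We use a discrete form of their flow, and apply it to arbitrary $w$-stable sets of hyperplanes. The proof below is a count of sign changes in the manner of Sturm.

For $w \in \tW \d$ and $0 \le c \le 1/3$, put $\phi^\pm_c(p)=(1-c) p+c\, w^{\pm 1} p$. These are affine bijections of $V$ commuting with $w$. Put $\psi=\phi^-_{1/3} \phi^+_{1/3}$. For a set $\fH$ of hyperplanes and points $p, p'$ outside their union, let $d_\fH(p, p')$ be the number of members of $\fH$ separating $p$ from $p'$.

\begin{lem}\label{flow}
Let $\fH$ be a $w$-stable set of hyperplanes.

(1) If $p$ and $p'=\phi^\pm_c(p)$ lie on no member of $\fH$, then $d_\fH(p', w p') \le d_\fH(p, w p)$.

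(2) For generic $p$ and all large $n$, the point $\psi^n(p)$ minimizes the function $p' \mapsto d_\fH(p', w p')$.
\end{lem}

Proof. Write $d=d_\fH$. Since $d(p, w p)=d(p, w\i p)$, it suffices to prove (1) for $\phi^+_c$. Then $p'$ lies between $p$ and $w p$, so
$$d(p', w p') \le d(p', w p)+d(w p, w p')=d(p', w p)+d(p, p')=d(p, w p).$$

(2) The function $d$ is a sum over the $w$-orbits in $\fH$. Only finitely many terms are nonzero at $p$, and (1) applies to each term. So we may assume that $\fH$ is the orbit of one hyperplane $\{a=0\}$, where $a$ is an affine function with linear part $\a \in R$. Put $p_n=\psi^n(p)$. By (1), it is enough to show that the eventual value of $d(p_n, w p_n)$ is the same for all generic $p$.

Write $p=o+\sum_{0<\th \le \pi} z_\th$ with $o \in V_w$ and $z_\th \in V_\th=\ker(\bar w+\bar w\i-2 \cos \th)$. Put $c_\th=(5+4 \cos \th)/9$, which lies in $(0, 1)$ and strictly decreases with $\th$. Then $p_n=o+\sum c_\th^n z_\th$ and
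$$a(w^k p_n)=a(o)+k \a(\nu_w)+\sum_\th c_\th^n\, \a(\bar w^k z_\th).$$
The hyperplane $\{a \circ w^k=0\}$ separates $p_n$ from $w p_n$ exactly when this sequence changes sign between $k$ and $k+1$.

If $\a(\nu_w) \neq 0$, the sequence is strictly monotone for large $n$, and the eventual value is $1$. Otherwise it is periodic with period the order $r$ of $\bar w$, and $d(p_n, w p_n)$ is $\sharp \fH/r$ times the number of sign changes in a period. If $a$ is not identically zero on $V_w$, then $a(o) \neq 0$ and the eventual value is $0$. In the remaining case, let $\th$ be minimal with $\a|_{V_\th} \neq 0$. For large $n$ the signs are those of the nonzero numbers $\a(\bar w^k z_\th)$. These are proportional to $\cos(k \th+\th_0)$ for some $\th_0$, so there are $r \th/\pi$ sign changes in a period. \qed

\begin{cor}\label{chamber}
Let $y \in W \d$.

(1) A chamber that is minimal for $y$ minimizes $\ell^\Sigma_\fc(y)$ for every $y$-stable $\Sigma=-\Sigma$.

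(2) Let $\nu \in V^y$. Some minimal chamber contains in its closure both $\nu$ and a vector $z_0 \in V^y$ such that every root vanishing at $z_0$ vanishes on $V^y$.
\end{cor}

Proof. Apply Lemma \ref{flow} to $w=y$ and hyperplanes through $0$. It gives a chamber that minimizes both $\ell^\Sigma_\fc(y)$ and $\ell^{R-\Sigma}_\fc(y)$. So any chamber minimizing their sum minimizes each. For (2), take a generic $z$ whose projection $z_0$ to $V^y$ is close to $\nu$. Then $\psi^n(z) \to z_0$, and any chamber containing infinitely many $\psi^n(z)$ will do. \qed

\begin{lem}\label{rolle}
Let $y \in W \d$ with $\ell(y)=m(y)$ and $V^y=0$. For $\a \in \Inv(y)$, the linear form $\a \circ (y-1)\i$ is a nonzero combination of the simple roots with coefficients $\le 0$.
\end{lem}

Proof. Let $z$ be generic with $y z-z$ in the dominant chamber. We must show that $\a(z)<0$. Consider the function $\b \mapsto \b(z)$ on each cycle $\b, y \b, y^2 \b, \dots$ of roots. A root $\b$ lies in $\Inv(y)$ if and only if $(y\i \b)(z)>\b(z)<(y \b)(z)$. So there are exactly $m(y)$ local minima. On the other hand, let $\fc$ be the chamber of $z$. There are $\ell_\fc(y) \ge m(y)$ passages from a positive value to a negative one. Each starts a run of negative values, which contains a local minimum. Hence all local minima are negative. \qed

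\subsection{} A triple $(w, o, \fc)$ is {\it adapted} if $w \in \tW \d$, the chamber $\fc$ is minimal for $\bar w$, the point $o$ lies in $V_w$, and every hyperplane through $o$ contains $o+\RR \nu_w$. The last condition can always be achieved by moving $o$ along $\nu_w$.

An adapted triple is {\it standard} if $o+z \in A$ for all small $z \in \fc$. Any adapted triple becomes standard after conjugation by an element of $W_a$ that depends only on $(o, \fc)$. In particular, every class contains the first member of a standard triple.

\begin{lem}\label{std}
Let $(w, o, \fc)$ be a standard triple, $C$ the class of $w$, and $K$ the set of elements of $\tS$ fixing $o$.

(1) We have $w=u x$ with $u \in W_K$ and $(K, x)$ a straight pair. The map $f$ is constant on $W_K x$.

(2) An element of $W_K x$ of minimal length in its $W_K$-conjugacy class has minimal length in its class. The element $w$ is of this kind.

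(3) If $u' \le u$ and $C'$ is the class of $u' x$, then $\ex(C') \le \ex(C)$.
\end{lem}

\begin{rmk}
Parts (1) and (2) are a variant of \cite[Section 2]{HN14}. The choice of $\fc$ is made for the sake of (3).
\end{rmk}

Proof. Put $\nu=\nu_w$ and $\Sigma=\{\a \in R;\ \a(o) \in \ZZ\}$. The hyperplanes through $o$ all pass through $w o=o+\nu$, so by counting they are permuted by $w$. Thus $w$ normalizes $W_K$. Let $x \in W_K w$ be the element that preserves the region cut out by these hyperplanes which contains $A$. It is minimal in $W_K x$ and normalizes $K$. Every $w' \in W_K x$ translates $o+\RR \nu$ by $\nu$, so $f(w')=f(w)$.

Let $c$ be the number of hyperplanes strictly separating $o$ from $o+\nu$. The hyperplanes separating $A$ from $x^n A$ are those separating $o$ from $o+n \nu$. Hence $\ell(x^n)=n c$, which proves (1).

Let $w' \in W_K x$ have class $C'$, and let $z$ be a small vector in a chamber $\fc'$. Exactly $\ell(x)+\ell^\Sigma_{\fc'}(\bar w')$ hyperplanes separate $o+z$ from $w'(o+z)$. The map $\psi$ for $w'$ fixes $o$ and does not increase distances. So Lemma \ref{flow} (2) gives
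\[\tag{a} \ell(C')=\ell(x)+\min_{\fc'} \ell^\Sigma_{\fc'}(\bar w').\]
Since $W_K$ is transitive on the positive systems of $\Sigma$, (2) follows from (a) and Corollary \ref{chamber} (1).

Put $\Sigma'=R-\Sigma$. By the same two statements,
$$\ex(C')=\min_{\fc'} \ell^{\Sigma'}_{\fc'}(\bar w')-\ell(x), \qquad \ex(C)=\ell^{\Sigma'}_\fc(\bar w)-\ell(x).$$
Let $w'=u' x$ with $u' \le u$. Then $\bar w'$ is obtained from $\bar w$ by steps $y \mapsto s_\b y$, where $\b \in \Sigma$ and $\ker \b$ separates $\fc$ from $y \fc$. It remains to see that such a step does not increase $\ell^{\Sigma'}_\fc$. Take generic $z \in \fc$ and $z' \in y \fc$, and let $z''$ be the point where $[z, z']$ meets $\ker \b$. Let $d$ count the separating hyperplanes $\ker \a$ with $\a \in \Sigma'$. Since $s_\b$ preserves $\Sigma'$,
$$d(z, s_\b z') \le d(z, z'')+d(z'', s_\b z')=d(z, z'')+d(z'', z')=d(z, z').$$
This proves (3). \qed

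\section{Degrees of class polynomials}

\subsection{}\label{hecke} Let $\ch$ be the Hecke algebra of $\tW$ over $\ZZ[v, v\i]$, with $T_s^2=\xi T_s+1$ and $\xi=v-v\i$. The bimodule $\ch T_\d$ has the basis $T_w$, $w \in \tW \d$. Put $\bar \ch=\ch T_\d/[\ch, \ch T_\d]$. We use the following results of He and Nie \cite[Theorems 2.10, 5.3 and 6.7]{HN14}.

(a) Each $w \in \tW \d$ can be brought to minimal length in its class by conjugations by elements of $\tS$ that never increase the length.

(b) For $w$ of minimal length in $C$, the image $T_C$ of $T_w$ in $\bar \ch$ depends only on $C$. The elements $T_C$ form a basis of $\bar \ch$.

The class polynomials are defined by $T_w=\sum_C f_{w, C} T_C$ in $\bar \ch$. For $s \in \tS$ we have in $\bar \ch$
\[\tag{c} T_w=\begin{cases} T_{s w s}, & \text{if } \ell(s w s)=\ell(w); \\ T_{s w s}+\xi T_{s w}, & \text{if } \ell(s w s)=\ell(w)-2. \end{cases}\]
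By (a) and (c), $f_{w, C} \in \NN[\xi]$. Its constant term is $1$ if $w \in C$, and it involves only powers $\xi^k$ with $k \equiv \ell(w)-\ell(C) \bmod 2$. We write $h \succeq h'$ if $h-h' \in \sum_C \NN[\xi] T_C$. The zero polynomial has degree $-\infty$.

\subsection{} For a regular point $p \in g A$ with $g \in W_a$, put $w_p=g\i w g$. Its length is the number of hyperplanes separating $p$ from $w p$. Let $T(w, p)$ be the image of $T_{w_p}$ in $\bar \ch$. Then $T(g w g\i, g p)=T(w, p)$ for all $g \in \tW$.

\begin{lem}\label{cross}
Let $p$ lie on exactly one hyperplane $H=\{\a=c\}$. Let $p^-$ and $p^+$ be nearby points with $\a(p^-)<c<\a(p^+)$, and put $D=w p-p$.

(1) If $\a(D)>0>(\bar w \a)(D)$, then
$$T(w, p^-)=T(w, p^+)+\xi\, T(w s_H, p^+).$$
The two elements on the right have lengths $\ell(w_{p^-})-2$ and $\ell(w_{p^-})-1$.

(2) If $\a(D) \cdot (\bar w \a)(D) \ge 0$, then $\ell(w_{p^-})=\ell(w_{p^+})$ and $T(w, p^-)=T(w, p^+)$.
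\end{lem}

Proof. We may assume that $p^- \in A$. Then $s=s_H \in \tS$, $w_{p^-}=w$, $w_{p^+}=s w s$ and $(w s)_{p^+}=s w$. Note that $\a(w p)-c=\a(D)$ and $\a(w\i p)-c=-(\bar w \a)(D)$. If one of these numbers is zero, then $w H=H$ and $s w s=w$. Otherwise $s w \neq w s$; moreover $s w<w$ if and only if the first number is positive, and $w s<w$ if and only if the second is. Thus $\ell(s w s)$ is $\ell(w)-2$ in case (1) and $\ell(w)$ in case (2). Now apply \ref{hecke} (c). \qed

\

The remaining case is (1) for $-\a$. For any $p \in V$, define
$$\Lambda(w, p)=\max\{\ell_\fc(\bar w);\ w p-p \text{ lies in the closure of } \fc\}.$$

\begin{thm}\label{upper}
For $w \in \tW \d$, a regular point $p$ and a class $C$,
$$\deg f_{w_p, C} \le \Lambda(w, p)-m(C).$$
In particular, $\deg f_{w, C} \le N-m(C)$.
\end{thm}

Proof. We first note that $\Lambda(w, p') \le \Lambda(w, p)$ in two situations, with $p$ arbitrary. The first is when $p'$ is close to $p$, where it is clear. The second is when $p'=\phi^\pm_c(p)$. Put $D=w p-p$. Then $w p'-p'=\bar \phi(D)$, where $\bar \phi$ is the map $\phi^\pm_c$ for $\bar w$. Let $\fc'$ be a chamber with $\bar \phi(D)$ in its closure. As $\bar \phi$ is bijective, there is $D'$ close to $D$, lying in some chamber $\fc$, with $\bar \phi(D') \in \fc'$. Then $D$ is in the closure of $\fc$, and $\ell_{\fc'}(\bar w) \le \ell_\fc(\bar w)$ by Lemma \ref{flow} (1).

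We argue by induction on $\ell(w_p)$. If $w_p$ has minimal length in its class, the claim follows from $\Lambda(w, p) \ge m(\bar w)$. Suppose it does not. Moving $p$ slightly, we may assume that it is generic. Consider the polygonal path through $p, \phi^+_{1/3}(p), \psi(p), \phi^+_{1/3} \psi(p), \dots$. Its vertices are regular. It meets the hyperplanes one at a time, since for an affine subspace $E$ of codimension $2$ the union over $c$ of the sets $(\phi^\pm_c)\i(E)$ has measure zero.

By Lemma \ref{flow}, the length of $w_{p'}$ never exceeds $\ell(w_p)$ as $p'$ runs along the path, and it eventually becomes smaller. Let $p' \in H$ be the first point where it changes. We are then in case (1) of Lemma \ref{cross}, passing from $p^-$ to $p^+$, and
$$T(w, p)=T(w, p^+)+\xi\, T(w s_H, p^+).$$
We have $\Lambda(w, p^+) \le \Lambda(w, p') \le \Lambda(w, p)$. Also $w s_H p'-p'=w p'-p'$, and the root $\a$ of Lemma \ref{cross} lies in $\Inv_\fc(\bar w)$ for every chamber $\fc$ having this vector in its closure. Hence
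$$\Lambda(w s_H, p^+) \le \Lambda(w s_H, p') \le \Lambda(w, p')-1.$$
The induction hypothesis finishes the proof. \qed

\subsection{}\label{segment} We record a consequence of Lemma \ref{cross}. Let $p$ move along a segment that has regular end points and meets the hyperplanes one at a time. Assume that $w p-p$ stays in the dominant chamber and that every $\a \in \Inv(\bar w)$ increases. Then:

(a) $T(w, p)$ weakly decreases for $\succeq$.

(b) On crossing $H=\{\a=c\}$ with $\a \in \Inv(\bar w)$, we have $T(w, p^-) \succeq \xi\, T(w s_H, p^+)$.

The assumption on $\Inv(\bar w)$ holds for every $w$ if the direction of the segment lies in the dominant chamber.

Call a class $C$ {\it accessible} if its elements $w$ satisfy the following two conditions.

(A1) Every root vanishing at $\nu_w$ vanishes on $V^{\bar w}$.

(A2) $\bar w \neq -1$, or $R$ has rank $1$.

\begin{prop}\label{lower}
Let $C$ be accessible. There is $N_C>0$ such that
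$$\deg f_{w_0 t^\mu \d, C}=N-m(C)$$
for all $\mu \in P^\vee$ with $\kappa(\mu)=\kappa(C)$ and $\a(\mu) \ge N_C$ for all simple roots $\a$.
\end{prop}

Proof. By Theorem \ref{upper}, it suffices to show that $T_{w_0 t^\mu \d} \succeq \xi^{N-m(C)} T_C$.

By Corollary \ref{chamber} (2), we may choose $w \in C$ such that $\nu=\nu_w$ is dominant and $y=\bar w$ has length $m(C)$. Let $J \subset S$ be the set of simple reflections fixing $\nu$. Since $y \nu=\nu$, the set $J$ is $\d$-stable and $y \in W_J \d$. Write $V=V_J \oplus V^{W_J}$, where $V_J$ is spanned by the coroots of $J$. By (A1), $V^y=(V^{W_J})^\d$, and $y-1$ is invertible on $V_J$.

Let $\a_1, \dots, \a_k$ represent the $\d$-orbits of simple roots outside $J$. They restrict to a basis of the dual of $V^y$. Put $w^{[j]}=w s_{\a_1} \cdots s_{\a_j}$, $w'=w^{[k]}$ and $y'=\bar w'$. By Lemma \ref{letter} and (A2),
$$\ell(y')=m(y')=m(C)+k,$$
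and $y' \neq -1$ if the rank is at least $2$.

Moreover $V^{y'}=0$. Indeed, let $y' z=z$ and write $s_{\a_1} \cdots s_{\a_k} z=z-\sum c_j \a_j^\vee$. The sum of the coefficients of the simple coroots in the $\d$-orbit of $\a_j^\vee$ is a $y$-invariant linear form. Applying it gives $c_j=0$ for all $j$. Thus $z \in V^y$ and $\a_j(z)=0$ for all $j$, so $z=0$.

{\it Step 1. There is a regular point $p_1$ such that $w' p_1-p_1$ is in the dominant chamber and $T(w', p_1) \succeq \xi^k T_C$.}

The vectors $w p-p$ fill out $\nu+V_J$. So we may choose $p_0$ with $w p_0-p_0$ in the dominant chamber. Adding a vector of $V^y$, we may assume that $\a_j(p_0)=0$ for all $j$. Then $w^{[j]} p-p$ is in the dominant chamber for all $j$ and all $p$ near $p_0$.

Since the $\a_j$ are linearly independent, there is a generic short segment near $p_0$, with direction in the dominant chamber, that crosses $\ker \a_k, \dots, \ker \a_1$ in this order. Let $p_1$ and $p_2$ be its initial and final points. As $\a_j \in \Inv(\bar w^{[j]})$, \ref{segment} gives $T(w', p_1) \succeq \xi^k T(w, p_2) \succeq \xi^k T_C$.

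{\it Step 2. Put $x_0=w_0 \d$ and write $y'=z x_0$ with $z \in W$. Let $z=s_{\g_n} \cdots s_{\g_1}$ be a reduced expression, with $\g_j$ simple roots, so that $n=N-\ell(y')$. Then the group $\Gamma=(1-y') P^\vee+\sum_j \ZZ \g_j^\vee$ contains $Q^\vee+(1-\d) P^\vee$.}

For $\l \in P^\vee$ we have $y' \l-x_0 \l \in \sum \ZZ \g_j^\vee$ and $x_0 \l-\d \l \in Q^\vee$. So $\Gamma \supset (1-x_0) P^\vee$, and it is enough to show that $\Gamma \supset Q^\vee$. In rank $1$ we have $(1-x_0) P^\vee=2 P^\vee=Q^\vee$.

Assume that the rank is at least $2$. The map $\iota=-x_0$ permutes the simple roots, and $\Gamma$ contains every $\a^\vee+\iota \a^\vee$. So it suffices to show that the union $J'$ of the $\iota$-orbits meeting the support of $z$ is all of $S$.

Let $s \in S-J'$. Since $s y' s=s z \iota(s) x_0$ is not shorter than $y'$, we have $\ell(s z \iota(s)) \le \ell(z)$. Both $s z$ and $z \iota(s)$ are longer than $z$, so the exchange condition gives $s z=z \iota(s)$. Comparing supports, we get $\iota(s)=s$, and so $z$ fixes the simple root of $s$. This root is antidominant for $J'$. Hence $s$ commutes with each element of the support of $z$, and therefore with each element of $J'$. If $J' \neq S$, the connectedness of the Dynkin diagram now forces $J'=\emptyset$ and $\iota=1$. Then $y'=-1$, which was excluded.

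{\it Step 3. For sufficiently regular $\mu$ there is a regular point $p_3$ such that $T_{w_0 t^\mu \d} \succeq \xi^n T(w', p_3)$ and $w' p_3-p_3-\mu$ is bounded independently of $\mu$.}

Put $x_j=s_{\g_j} x_{j-1}$ and $\b_j=-x_{j-1}\i \g_j$. Then $\ell(x_j)=N-j$, $\b_j \in \Inv(x_{j-1})$, $x_j=x_{j-1} s_{\b_j}$ and $x_n=y'$. Write $w'=t^\l y'$. By Step 2, there are integers $c_j$ with
\[\tag{*} \mu-\sum_j c_j \g_j^\vee \in \l+(1-y') P^\vee.\]
This condition depends only on the residues of the $c_j$ modulo the finite index of $(1-y') P^\vee$ in $P^\vee$.

Fix a generic ray that starts at a point $p \in w_0 A$ and has direction in the dominant chamber. For each of the finitely many systems of residues, fix representatives $c_j$ such that the ray crosses the hyperplanes $H_j=\{\b_j=c_j\}$ in the order $H_1, \dots, H_n$. Only a bounded part of the ray is involved. Now use the representatives that satisfy (*), and put
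$$w^{(j)}=t^\mu x_0 s_{H_1} \cdots s_{H_j}=t^{\mu-c_1 \g_1^\vee-\cdots-c_j \g_j^\vee} x_j.$$
For $p'$ on the bounded part of the ray, $w^{(j)} p'-p'$ differs from $\mu$ by a bounded vector. So it lies in the dominant chamber if $\mu$ is sufficiently regular. We have $(w^{(0)})_p=w_0 t^\mu \d$. Thus \ref{segment} gives $T_{w_0 t^\mu \d} \succeq \xi^n T(w^{(n)}, p')$ for some regular $p'$ on this part of the ray. By (*), $w^{(n)}=t^\eta w' t^{-\eta}$ for some $\eta \in P^\vee$. Take $p_3=p'-\eta$.

{\it Step 4.} We have $p_3=(y'-1)\i \mu$ up to a bounded vector. By Lemma \ref{rolle}, if $\mu$ is sufficiently regular then $\a(p_3)<\a(p_1)$ for all $\a \in \Inv(y')$. By convexity, $w' p-p$ is in the dominant chamber for all $p \in [p_3, p_1]$. After a small perturbation of the end points, \ref{segment} (a) gives $T(w', p_3) \succeq T(w', p_1)$. Together with Steps 1 and 3, this yields $T_{w_0 t^\mu \d} \succeq \xi^{n+k} T_C$. Finally, $n+k=N-m(C)$. \qed

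\section{A trace on the affine Hecke algebra}

\subsection{}\label{geom} Fix $b \in G(L)$, and let $\cc(b)$ be the set of classes $C$ with $f(C)=f(b)$. The length of a straight element $x$ depends only on $f(x)$, so $\cc(b)$ is finite by Lemma \ref{std}. We recall three facts. The first is the reduction of \cite[proof of Theorem 1.6]{DL}, carried over to loop groups in \cite[Corollary 2.5.3]{GH}; see also \cite[Section 3]{HZZ}. It holds up to $\JJ$-equivariant universal homeomorphisms.

(a) The variety $X_w(b)$ is unchanged if $w$ is conjugated by an element of length $0$, or by $s \in \tS$ with $\ell(s w s)=\ell(w)$. If $\ell(s w s)=\ell(w)-2$, it has a closed subset that is an $\mathbb A^1$-bundle over $X_{s w s}(b)$. The complement is an $\mathbb A^1$-bundle over $X_{s w}(b)$ with an equivariant section removed.

(b) Let $w$ have minimal length in its class $C$. Then $X_w(b) \neq \emptyset$ if and only if $C \in \cc(b)$. Length-preserving conjugations by elements of $\tS$ bring $w$ to the form $u x$, where $(K, x)$ is a straight pair, $u \in W_K$ and $f(x)=f(w)$. See \cite[Theorems 2.3 and 3.5, Proposition 3.6]{He14}.

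(c) Let $(K, x)$ be a straight pair with $f(x)=f(b)$. Write $\dot x$ for a lift of $x \d\i$; after $\s$-conjugation we may take $b=\dot x$. Let $\cp$ be the intersection of $\JJ$ with the standard parahoric subgroup of $G(L)$ of type $K$. Let $\MM$ be the reductive quotient of that standard parahoric subgroup, with Frobenius $F=\Ad(\dot x) \s$. Then for $u \in W_K$,
$$X_{u x}(b) \cong \JJ \times_\cp X(u),$$
where $X(u)$ is the Deligne-Lusztig variety of $u$ in the flag variety $\cb$ of $\MM$. See \cite[Theorem 4.8]{He14}.

In (c), $\JJ$ is the group of fixed points of $\Ad(\dot x) \s$ on $M_x(L)$, where $M_x$ is the Levi subgroup centralizing $\nu_x$. The roots of $K$ vanish at $\nu_x$. So $\cp$ is a parahoric subgroup of $\JJ$, and its quotient by its pro-unipotent radical $\cp^+$ is $\MM^F$.

Up to conjugacy, every parahoric subgroup of $\JJ$ arises in this way. Indeed, the straight element $x$ preserves the alcove of $M_x$ containing $A$, and the standard parahoric subgroups of $\JJ$ correspond to the $x$-stable facets of this alcove. By averaging, such a facet meets $V_x$. Hence it contains a point $o$ belonging to an adapted triple $(x, o, \fc)$. We conjugate this triple to a standard one and apply Lemma \ref{std}.

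\subsection{} Fix a simple smooth $\JJ$-module $\pi$. Let $(M, \varsigma)$ be its supercuspidal support. Then $\pi$ occurs in the parabolically induced module $\Pi=i_M(\varsigma)$. We write $\ind$ for compact induction.

\begin{lem}\label{functor}
There is an exact contravariant functor $\Phi$ from smooth $\JJ$-modules to vector spaces over a field $\KK$ with the following properties.

(1) $\dim \Phi(\ind_\cp^\JJ E)=\dim \Hom_\cp(E, \Pi)$ for any finite-dimensional smooth representation $E$ of a compact open subgroup $\cp$.

(2) If $\Phi(E) \neq 0$, then $\pi$ occurs in $E$.
\end{lem}

Proof. We use standard results of Bernstein, for which see \cite[Chapter VI]{Re}. Let $M^0 \subset M$ be the subgroup generated by the compact subgroups. Let $\mathcal O=\CC[M/M^0]$, and let $\KK$ be its field of fractions. Put $\Pi_\KK=i_M(\varsigma \otimes \KK)$ and $\Phi(E)=\Hom_\JJ(E, \Pi_\KK)$. If $r_M$ is the Jacquet functor and $\varsigma^\vee$ the contragredient, then
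$$\Phi(E)=\Hom_{\mathcal O}\bigl((r_M(E) \otimes \varsigma^\vee)_{M^0}, \KK\bigr).$$
This is exact in $E$, because $r_M$ is exact, $\varsigma$ is an injective smooth $M^0$-module, and $\KK$ is an injective $\mathcal O$-module. Compact subgroups of $M$ act trivially on $\KK$. So $\Pi_\KK \cong \Pi \otimes \KK$ as $\cp$-modules, which gives (1).

By generic irreducibility, $i_M(\varsigma \otimes \omega)$ is simple for some unramified character $\omega$. For each compact open subgroup, the Hecke algebra of $\JJ$ then maps onto the endomorphisms of the invariants in this module. The same holds over $\KK$ at the generic point. Hence $\Pi_\KK$ is simple over $\KK$.

If $\Phi(E) \neq 0$, it follows that $\Pi_\KK$ is a quotient of a direct sum of copies of $E$. It contains $i_M(\varsigma \otimes \mathcal O)$, which maps onto $\Pi$. So $\pi$ occurs in a direct sum of copies of $E$, and hence in $E$. \qed

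\subsection{}\label{types} We also need the theory of depth zero types, \cite[Section 6]{MP} and \cite{Mo}. Let $\cp_1$ be a parahoric subgroup of $\JJ$ and $\rho$ an irreducible cuspidal representation of $\cp_1/\cp_1^+$. There is a Levi subgroup $M_1$, attached to $\cp_1$ and an apartment containing its facet, such that $M_1 \cap \cp_1$ is a maximal parahoric subgroup of $M_1$ with reductive quotient $\cp_1/\cp_1^+$. Then:

(a) Every simple subquotient of $\ind_{\cp_1}^\JJ \rho$ contains $\rho$.

(b) A simple module containing $\rho$ has supercuspidal support $(M_1, \varsigma_1)$, where $\varsigma_1$ contains $\rho$ on restriction to $M_1 \cap \cp_1$.

\begin{lem}\label{series}
For a parahoric subgroup $\cp$ of $\JJ$, the irreducible constituents of $\Pi^{\cp^+}$ form a union of Harish-Chandra series of $\cp/\cp^+$.
\end{lem}

Proof. Let a constituent have cuspidal support $(\cp_1, \rho)$ with $\cp_1 \subset \cp$. Some simple subquotient of $\Pi$ contains $\rho$. By \ref{types} (b) and the uniqueness of supercuspidal support, $\Pi$ has the same composition factors as $i_{M_1}(\varsigma_1)$. Let $P_1$ be the parabolic subgroup used in this induction. The image of $P_1 \cap \cp$ in $\cp/\cp^+$ is a parabolic subgroup with Levi factor $\cp_1/\cp_1^+$. So the functions supported on $P_1 \cp$ contain the whole Harish-Chandra induction of $\rho$. \qed

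\subsection{} Let $Z$ be a finite union of varieties $X_w(b)$ that is locally closed, or one of the pieces in \ref{geom} (a). The smooth $\JJ$-module $H^i_c(Z)$ is the direct limit of the groups $H^i_c(U)$ over open subsets $U$ of finite type. Each $U$ is defined over a finite field, and the weight filtration \cite{De} on $H^i_c(U)$ does not depend on the model. So we obtain $\JJ$-modules $\gr_j H^i_c(Z)$, and taking $\gr_j$ preserves the long exact sequences. Put
$$\chi(Z)=\sum_{i, j} (-1)^i \dim \Phi(\gr_j H^i_c(Z))\, v^j.$$
This is additive for decompositions into an open and a closed part. It is multiplied by $v^2$ on passing to an $\mathbb A^1$-bundle. The dimensions are finite, by \ref{hecke} (a), \ref{geom} and Lemma \ref{functor} (1). If $\chi(Z) \neq 0$, then $\pi$ occurs in $H^*_c(Z)$.

Define a $\ZZ[v, v\i]$-linear form on $\ch T_\d$ by
$$\t(T_w)=v^{-\ell(w)} \chi(X_w(b)).$$

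\begin{lem}\label{trace}
The form $\t$ factors through $\bar \ch$. Putting $\t_C=\t(T_C)$, we have
$$\t(T_w)=\sum_{C \in \cc(b)} f_{w, C}\, \t_C.$$
\end{lem}

Proof. By \ref{geom} (a), $\t$ respects the relations \ref{hecke} (c) and conjugation by elements of length $0$. It remains to check that $\t(T_s T_w)=\t(T_w T_s)$ for $s \in \tS$. If $\ell(s w)=\ell(w s)$, this is the first relation in \ref{hecke} (c) for $s w$. Otherwise it is the second relation for the longer of $s w$ and $w s$. The formula now follows from \ref{geom} (b). \qed

\subsection{}\label{compact} Keep the notation of \ref{geom} (c). For a representation $E$ of $\MM^F$, put $\< E \>=\dim \Hom_\cp(E, \Pi)$. For a reduced word $\bs=(s_1, \dots, s_n)$ of $u \in W_K$, let $Y(\bs)$ be the variety of $(B_0, \dots, B_n) \in \cb^{n+1}$ such that $B_n=F(B_0)$ and $B_{i-1}, B_i$ are equal or in relative position $s_i$. It is a smooth projective compactification of $X(u)$, of pure dimension $n$ \cite[Section 9]{DL}. Put $\Theta_\bs=(T_{s_1}+v\i) \cdots (T_{s_n}+v\i) T_x$. Then
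\[\tag{a} \t(\Theta_\bs)=v^{-n-\ell(x)} \sum_j (-1)^j \< H^j(Y(\bs)) \>\, v^j.\]

The argument is that of \cite[Chapter 2]{L84}. The map $Y(\bs) \to \cb$ given by $B_0$ is the pullback of the Bott-Samelson map to $\cb \times \cb$ along the graph of $F$. The stabilizers in $\MM$ of points of $\cb \times \cb$ are connected. So the direct image sheaves are constant on each $X(u')$, $u' \le u$, with trivial action of $\MM^F$. Counting points shows that the weight polynomial of a fibre over $X(u')$ is the coefficient of $v^{\ell(u')} T_{u'}$ in $\prod_i (v T_{s_i}+1)$. Since $H^j(Y(\bs))$ is pure of weight $j$, (a) follows from \ref{geom} (c) and Lemma \ref{functor} (1).

\begin{lem}\label{nonzero}
If $\pi$ is unipotent, then $\t \neq 0$.
\end{lem}

Proof. By the last paragraph of \ref{geom}, there are a straight pair $(K, x)$ with $f(x)=f(b)$ and an element $u \in W_K$ with $\< H^*_c(X(u)) \> \neq 0$. Choose $u$ of minimal length with this property, and a reduced word $\bs$ for it. The boundary of $X(u)$ in $Y(\bs)$ lies over the $X(u')$ with $u'<u$, so its cohomology has no constituent in common with $\Pi$. Hence $\< H^j(Y(\bs)) \>=\< H^j_c(X(u)) \>$ for all $j$, and $\t(\Theta_\bs) \neq 0$. \qed

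\begin{lem}\label{gysin}
Let $K_1 \subset K$ be normalized by $x$, let $\bs$ be a reduced word in $K_1$, and let $s \in K-K_1$. If $H^j(Y(\bs))$ has a constituent in a Harish-Chandra series of $\MM^F$, then so does $H^{j+2}(Y(s, \bs))$.
\end{lem}

Proof. Put $Y=Y(s, \bs)$. Let $\PP \subset \MM$ be the standard parabolic subgroup of type $K_1$, and $U^-$ the unipotent radical of its standard opposite. Both are $F$-stable. Let $\cb_1 \subset \cb$ be the variety of Borel subgroups of $\PP$, and let $Z \subset Y(\bs)$ consist of the sequences with all terms in $\cb_1$. Then $Y(\bs)=\MM^F \times_{\PP^F} Z$. By repeating the first term, we regard $Z$ as a smooth divisor of $Y$.

The set $U^- \cb_1 \cong U^- \times \cb_1$ is open in $\cb$, and its projection $r$ to $\cb_1$ commutes with $F$. Two of its points in a relative position belonging to $K_1$ have the same coordinate in $U^-$, so $r$ preserves their position. Two of its points in relative position $s$ differ by an element of $U^-$, so they have the same image under $r$. Hence $r$ retracts an open neighbourhood $\Omega$ of $Z$ in $Y$ onto $Z$.

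Thus $H^i(\Omega) \to H^i(Z)$ is surjective. Now $H^i(Z)$ is pure of weight $i$, and the part of weight $i$ of $H^i(\Omega)$ is the image of $H^i(Y)$. So the $\PP^F$-equivariant map $H^i(Y) \to H^i(Z)$ is surjective for all $i$. By Poincar\'e duality, $H^j(Z)$ embeds in $H^{j+2}(Y)$ as a $\PP^F$-module.

The module $H^j(Y(\bs))$ is the Harish-Chandra induction of $H^j(Z)$. So there is an irreducible $E \subset H^j(Z)$ whose induction lies entirely in the given series. By Frobenius reciprocity, this induction has a nonzero map to $H^{j+2}(Y)$. \qed

\section{The main result}

\subsection{} Let $\pi$ be unipotent. By Lemmas \ref{trace} and \ref{nonzero}, we may define an integer
$$e=\max_{C \in \cc(b)} \bigl(\deg \t_C-m(C)\bigr),$$
where $\deg$ is the highest power of $v$. Call $C$ {\it extremal} if it attains the maximum. By Theorem \ref{upper}, $\deg \t(T_w) \le N+e$ for all $w$, and only extremal classes contribute to the coefficient of $v^{N+e}$.

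\begin{lem}\label{sign}
Let $(w, o, \fc)$ be a standard triple whose class $C$ lies in $\cc(b)$. Write $w=u x$ as in Lemma \ref{std}, and let $\bs$ be a reduced word of $u$, of length $n$.

(1) If $(s'_1, \dots, s'_{n'})$ is a subword of $\bs$ with $n'<n$, then
$$\deg \bigl(v^{n'-n} \t(T_{s'_1} \cdots T_{s'_{n'}} T_x)\bigr)<e+m(C).$$

(2) Put $j=e+m(C)+\ell(C)$. The coefficient of $v^{e+m(C)}$ in $\t_C$ is $(-1)^j \< H^j(Y(\bs)) \>$.
\end{lem}

Proof. We claim that for any word $(s'_1, \dots, s'_{n'})$ in $K$ we have, in $\bar \ch$,
$$T_{s'_1} \cdots T_{s'_{n'}} T_x=\sum_{C'} g_{C'} T_{C'}, \qquad \deg g_{C'} \le n'+\ell(x)-\ell(C'),$$
where $C'$ runs over the classes represented by its subwords. For a minimal word this follows from Lemma \ref{std} (2). Moves change neither the left side nor the set of classes represented by subwords. So by \ref{words} (a) we may otherwise assume that two adjacent letters are equal. The claim then follows from $T_s^2=\xi T_s+1$ by induction on $n'$.

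For a subword of $\bs$, each such $C'$ contains some $u' x$ with $u' \le u$. By Lemma \ref{std} (3), $\deg \t_{C'} \le e+m(C') \le e+\ell(C')+\ex(C)$. Since $\ell(C)=n+\ell(x)$, the degree in (1) is at most
$$(n'-n)+n'+\ell(x)+e+\ex(C)=e+m(C)-2(n-n').$$
This proves (1). Expanding $\Theta_\bs$, we see that $\t_C$ and $\t(\Theta_\bs)$ have the same coefficient of $v^{e+m(C)}$. Now (2) follows from \ref{compact} (a). \qed

\begin{prop}\label{extremal}
Some extremal class is accessible.
\end{prop}

Proof. We first find an extremal class satisfying (A2). Suppose that the rank is at least $2$ and that an extremal class $C$ has linear part $-1$. Take a standard triple for $C$ and write $w=u x$. Then $\ell(x)=0$ and $u$ is the longest element of $W_K$. The group $\MM^F$ acts trivially on the cohomology of $\cb=\sqcup_{u'} X(u')$, so
$$\sum_{u' \in W_K} v^{\ell(u')-\ell(u)} \t(T_{u' x})=\< 1 \> \sum_{u' \in W_K} v^{2 \ell(u')-\ell(u)}.$$
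By Lemma \ref{sign} (1), the left side has degree exactly $e+m(C)$. Hence $\< 1 \> \neq 0$ and $e+m(C)=\ell(u)$, that is, $e=-\ex(C)$.

Let $C'$ be the class of $x$. Then $\t_{C'}=\< H^0(X(1)) \>$ is a nonzero constant. By Lemma \ref{std} (3), $\deg \t_{C'}-m(C')=-\ex(C') \ge e$. So $C'$ is extremal. Also $\bar x \neq -1$, since $x$ preserves $A$ and a simplex of dimension at least $2$ has no centre of symmetry.

Now choose an extremal class $C$ satisfying (A2) with $m(C)$ as large as possible. Suppose that (A1) fails. Take $w \in C$, and choose a minimal chamber $\fc$ and a vector $z_0$ as in Corollary \ref{chamber} (2) for $y=\bar w$ and $\nu=\nu_w$. Then some simple root $\a$ of $\fc$ satisfies $\a(\nu)=0<\a(z_0)$. Put $s=s_\a$, and let $C'$ be the class of $s w$.

After conjugation we may assume that $\fc$ is dominant. The set $J$ of simple reflections fixing $z_0$ is then $\d$-stable, $y \in W_J \d$, and $s \notin J$. By Lemma \ref{letter}, $\fc$ is minimal for $s y$, the class $C'$ satisfies (A2), and $m(C')=m(C)+1$.

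As $\a$ is not constant on $V_w$, there is $o \in V_w$ with $\a(o)=0$. Moving $o$ along $\nu$, we may assume that $(w, o, \fc)$ is adapted. Since $s$ fixes $o+\RR \nu$ pointwise, $(s w, o, \fc)$ is adapted too. Conjugate all the data so that both triples are standard, and write $w=u x$ as in Lemma \ref{std}. Then $s \in K$ and $C' \in \cc(b)$.

Let $K_1$ be the set of elements of $K$ whose linear part fixes $z_0$. The vectors $z_0$ and $\bar x z_0=\bar u\i z_0$ are $W_K$-conjugate, and both are dominant for the positive system of $W_K$ defined by $\fc$. So they are equal. Hence $u \in W_{K_1}$ and $x$ normalizes $K_1$. Since $s \notin K_1$, we have $\ell(C')=\ell(s u x)=\ell(C)+1$.

Let $\bs$ be a reduced word of $u$ and put $j=e+m(C)+\ell(C)$. By Lemma \ref{sign} (2), $\< H^j(Y(\bs)) \> \neq 0$. By Lemmas \ref{gysin} and \ref{series}, $\< H^{j+2}(Y(s, \bs)) \> \neq 0$. As $j+2=e+m(C')+\ell(C')$, Lemma \ref{sign} (2) shows that $C'$ is extremal. This contradicts the choice of $C$. \qed

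\subsection{} Let $N_b$ be the largest of the constants $N_C$ of Proposition \ref{lower}, for accessible $C \in \cc(b)$. It depends only on $R$, $\d$ and $f(b)$, and not on $\pi$ or $q$.

\begin{thm}\label{main}
Let $\mu \in P^\vee$ with $\kappa(\mu)=\kappa(b)$ and $\a(\mu) \ge N_b$ for all simple roots $\a$. For a simple smooth $\JJ$-module $\pi$, the following are equivalent.

(1) $\pi$ occurs in $H^*_c(X_w(b))$ for some $w \in \tW \d$.

(2) $\pi$ is unipotent.

(3) $\pi$ occurs in $H^*_c(X_{w_0 t^\mu \d}(b))$.
\end{thm}

\begin{rmk}
The equivalence of (1) and (2) follows readily from \cite{He14} and the theory of types. The new assertion is that they imply (3).
\end{rmk}

Proof. Clearly (3) implies (1). Assume (1). By \ref{hecke} (a) and \ref{geom}, $\pi$ occurs in $\ind_\cp^\JJ E$ for a parahoric subgroup $\cp$ and a unipotent representation $E$ of $\cp/\cp^+$. This module is a summand of $\ind_{\cp_1}^\JJ \rho$, where $(\cp_1, \rho)$ is the cuspidal support of $E$. Since $\rho$ is unipotent, \ref{types} (a) gives (2).

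Assume (2) and put $w=w_0 t^\mu \d$. Let $a_C \ge 0$ be the coefficient of $\xi^{N-m(C)}$ in $f_{w, C}$, and let $a'_C$ be the coefficient of $v^{e+m(C)}$ in $\t_C$. By Lemma \ref{trace} and Theorem \ref{upper}, the coefficient of $v^{N+e}$ in $\t(T_w)$ is $\sum_{C \in \cc(b)} a_C a'_C$.

By Lemma \ref{sign} (2), $(-1)^{e+m(C)+\ell(C)} a'_C \ge 0$. If $a_C \neq 0$, then $m(C)+\ell(C) \equiv N+\ell(w) \bmod 2$ by \ref{hecke}. So all nonzero terms of the sum have the same sign. By Proposition \ref{extremal}, some class $C$ is both extremal and accessible. For this class $a'_C \neq 0$, and $a_C \neq 0$ by Proposition \ref{lower}. Therefore $\deg \t(T_w)=N+e$. In particular $\chi(X_w(b)) \neq 0$, which gives (3). \qed

\begin{cor}\label{grass}
Let $\mu$ be as in Theorem \ref{main}, put $\mathcal G=G(\kk[[\e]])$, and let
$$X_\mu(b)=\{g \mathcal G \in G(L)/\mathcal G;\ g\i b \s(g) \in \mathcal G \e^\mu \mathcal G\}.$$
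Then every unipotent simple $\JJ$-module occurs in $H^*_c(X_\mu(b))$.
\end{cor}

Proof. The preimage $Z$ of $X_\mu(b)$ in $G(L)/I$ is the union of the $X_w(b)$ with $w \in W t^\mu W \d$. So $\chi(Z)=\sum_w v^{\ell(w)} \t(T_w)$. Each term has degree at most $\ell(w)+N+e$, and equality holds for the unique longest element $w_0 t^\mu \d$. Hence $\chi(Z) \neq 0$ and $\pi$ occurs in $H^*_c(Z)$. The fibres of $Z \to X_\mu(b)$ are flag varieties of $G$. The direct image sheaves are trivialized by Chern classes of $\JJ$-equivariant line bundles. By the Leray spectral sequence, $\pi$ occurs in $H^*_c(X_\mu(b))$. \qed

\begin{prop}\label{iwahori}
If $X_w(b) \neq \emptyset$, then every simple $\JJ$-module with a nonzero vector fixed by an Iwahori subgroup occurs in $H^*_c(X_w(b))$. For $G=PGL_n$, all nonempty $X_w(b)$ therefore give the same set of simple modules.
\end{prop}

Proof. Let $\pi$ be such a module. By Lemma \ref{series}, $\Pi^\cp \neq 0$ for every parahoric subgroup $\cp$. Let $u x$ be a minimal length element of $C \in \cc(b)$, as in \ref{geom} (b). The highest weight in $H^*_c(X(u))$ occurs only in $H^{2 \ell(u)}_c(X(u))$, which is a permutation module. So $\t_C$ has positive leading coefficient. If $X_w(b) \neq \emptyset$, then $f_{w, C} \neq 0$ for some $C \in \cc(b)$, by \cite[Theorem 6.1]{He14}. Hence $\t(T_w) \neq 0$ by Lemma \ref{trace}.

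For $PGL_n$, the groups $\MM^F$ are products of general linear groups up to centre. All their unipotent representations lie in the principal series. So every unipotent $\JJ$-module has Iwahori-fixed vectors. \qed

\subsection{}\label{sharp} Finally, the element $w_0 t^\mu \d$ cannot in general be replaced by an element of minimal length in its class. Take $G=PSp_{24}$ and $b=1$. A finite group of type $C_n$ has a cuspidal unipotent representation when $n=k^2+k$ \cite{L84}. So the maximal parahoric subgroups of types $C_{12}$ and $C_6 \times C_6$ both give unipotent supercuspidal modules. By \cite{MP} and \cite{Mo}, each of these modules has nonzero $\cp^+$-invariants only if $\cp$ is conjugate to the parahoric subgroup it comes from. For $w$ of minimal length, $H^*_c(X_w(1))$ is induced from a single parahoric subgroup by \ref{geom}. By \ref{types} (a), at most one of the two modules occurs in it.

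\begin{thebibliography}{GHKR}

\bibitem[De]{De} P. Deligne, {\it La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem[DL]{DL} P. Deligne and G. Lusztig, {\it Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976), 103--161.

\bibitem[GKP]{GKP} M. Geck, S. Kim and G. Pfeiffer, {\it Minimal length elements in twisted conjugacy classes of finite Coxeter groups}, J. Algebra 229 (2000), 570--600.

\bibitem[GP]{GP} M. Geck and G. Pfeiffer, {\it On the irreducible characters of Hecke algebras}, Adv. Math. 102 (1993), 79--94.

\bibitem[GHKR]{GHKR} U. G\"ortz, T. Haines, R. Kottwitz and D. Reuman, {\it Affine Deligne-Lusztig varieties in affine flag varieties}, Compos. Math. 146 (2010), 1339--1382.

\bibitem[GH]{GH} U. G\"ortz and X. He, {\it Dimensions of affine Deligne-Lusztig varieties in affine flag varieties}, Doc. Math. 15 (2010), 1009--1028.

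\bibitem[He07]{He07} X. He, {\it Minimal length elements in some double cosets of Coxeter groups}, Adv. Math. 215 (2007), 469--503.

\bibitem[He09]{He09} X. He, {\it On some partitions of an affine flag variety}, arXiv:0910.5026.

\bibitem[He14]{He14} X. He, {\it Geometric and homological properties of affine Deligne-Lusztig varieties}, Ann. of Math. 179 (2014), 367--404.

\bibitem[HN12]{HN12} X. He and S. Nie, {\it Minimal length elements of finite Coxeter groups}, Duke Math. J. 161 (2012), 2945--2967.

\bibitem[HN14]{HN14} X. He and S. Nie, {\it Minimal length elements of extended affine Weyl groups}, Compos. Math. 150 (2014), 1903--1927.

\bibitem[HNY]{HNY} X. He, S. Nie and Q. Yu, {\it Affine Deligne-Lusztig varieties with finite Coxeter parts}, Algebra Number Theory 18 (2024).

\bibitem[HZZ]{HZZ} X. He, R. Zhou and Y. Zhu, {\it Stabilizers of irreducible components of affine Deligne-Lusztig varieties}, arXiv:2109.02594.

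\bibitem[Iv]{Iv} A. Ivanov, {\it The cohomology of the affine Deligne-Lusztig varieties in the affine flag manifold of $GL_2$}, arXiv:0910.3342.

\bibitem[L84]{L84} G. Lusztig, {\it Characters of reductive groups over a finite field}, Ann. of Math. Studies 107, Princeton, 1984.

\bibitem[L95]{L95} G. Lusztig, {\it Classification of unipotent representations of simple $p$-adic groups}, Int. Math. Res. Not. (1995), 517--589.

\bibitem[Ma]{Ma} T. Marquis, {\it Cyclically reduced elements in Coxeter groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021).

\bibitem[Mo]{Mo} L. Morris, {\it Level zero $G$-types}, Compos. Math. 118 (1999), 135--157.

\bibitem[MP]{MP} A. Moy and G. Prasad, {\it Jacquet functors and unrefined minimal $K$-types}, Comment. Math. Helv. 71 (1996), 98--121.

\bibitem[Ni]{Ni} S. Nie, {\it Irreducible components of affine Deligne-Lusztig varieties}, Camb. J. Math. 10 (2022).

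\bibitem[Re]{Re} D. Renard, {\it Repr\'esentations des groupes r\'eductifs $p$-adiques}, Cours Sp\'ecialis\'es 17, Soc. Math. France, 2010.

\bibitem[Sa]{Sa} A. Sadhukhan, {\it Irreducible components of affine Deligne-Lusztig variety in the affine flag variety}, arXiv:2611.23634.

\bibitem[Sc]{Sc} F. Schremmer, {\it Affine Deligne-Lusztig varieties via the double Bruhat graph II: Iwahori-Hecke algebra}, arXiv:2306.06873.

\bibitem[YZ]{YZ} X. Yang and X. Zhu, {\it On the generic part of the cohomology of Shimura varieties of abelian type}, arXiv:2505.04329.

\bibitem[ZZ]{ZZ} R. Zhou and Y. Zhu, {\it Twisted orbital integrals and irreducible components of affine Deligne-Lusztig varieties}, Camb. J. Math. 8 (2020).

\bibitem[Zh]{Zh} X. Zhu, {\it Tame categorical local Langlands correspondence}, arXiv:2504.07482.

\end{thebibliography}

\end{document}
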